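# Principles weaker than BD-N: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubarsky and Diener showed that three consequences of Ishihara's principle BD-N are unprovable in IZF and yet do not imply BD-N. They are the Riemann permutation theorem, the Cauchyness of partially Cauchy sequences, and the closure of anti-Specker spaces under products. We give a short, self-contained proof using topological models over three familiar spaces. The fusion and König's lemma arguments of the original proof are replaced by one elementary lemma on uniform convergence. A single series refutes the first two principles, in a model that also satisfies dependent choice.

## 1. The theorem

A set $A\subseteq\mathbb N$ is *pseudobounded* if $r_n/n\to0$ for every sequence $(r_n)$ in $A$.

A real sequence $(x_n)$ is *partially Cauchy* if $\operatorname{diam}\{x_n,\dots,x_{h(n)}\}\to0$ for every strictly increasing $h:\mathbb N\to\mathbb N$.

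Let $X$ be a metric space and $*$ an extra point. A sequence $(z_n)$ in the disjoint union $X\cup\{*\}$ *avoids* $x\in X$, or is eventually apart from $x$, if there are $N$ and $\delta>0$ such that
$$z_n=*\quad\text{or}\quad d(z_n,x)>\delta\qquad\text{for each }n\ge N.$$
The space $X$ is *anti-Specker* if every sequence in $X\cup\{*\}$ that avoids every point of $X$ is eventually $*$. Products carry the maximum metric.

We consider four principles.

- **BD-N** [7]. Every inhabited, countable, pseudobounded subset of $\mathbb N$ is bounded.
- **RPT.** If every rearrangement of a real series converges, then the series converges absolutely.
- **PC.** Every partially Cauchy real sequence is Cauchy.
- **ASP.** The product of two anti-Specker spaces is anti-Specker.

### Previous results

In Bishop-style mathematics, which includes dependent choice (DC), BD-N implies RPT (Berger, Bridges, Diener and Schwichtenberg [2]), PC (Richman, see [9]) and ASP (Bridges [3]). These implications are background and are not used below.

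Lubarsky [8] built a topological model of IZF + DC + ASP + ¬BD-N. Lubarsky and Diener [9] showed that RPT and PC also hold in that model. They built three further models of IZF, refuting ASP, RPT and PC respectively.

Normann [10] showed that the extensional realizability model over Kleene's $K_2$ realizes DC and a version of ASP, but neither RPT nor PC. Diener [4, §4.2] surveys these principles and proves implications among them. The proof in [8, 9] is the only proof of the full theorem that I know of.

### Statement

**Theorem.** *There are topological models of IZF with the following properties.*

**(A)** *DC, RPT, PC and ASP hold, and there is an inhabited, countable, pseudobounded subset of $\mathbb N$ that is not bounded.*

**(B)** *DC holds, and there are rationals $b_n\ge0$ such that the partial sums of $\sum b_n$ are partially Cauchy but not bounded, while every rearrangement of $b_0-b_0+b_1-b_1+\cdots$ converges to $0$. Thus PC and RPT are false.*

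**(C)** *There are countable anti-Specker spaces $X,Y\subseteq\mathbb R$ such that $X\times Y$ is not anti-Specker.*

*Consequently IZF proves none of RPT, PC and ASP, and their conjunction does not imply BD-N over IZF + DC.*

### What is new

The contribution is the proof.

For (A), the proofs in [8, 9] build neighbourhoods by fusion. Each of RPT and PC needs a fusion lemma to decide the terms [9, Lemmas 3.4 and 5.2], a König's lemma argument, and a second fusion. DC, ASP and the failure of BD-N need arguments of the same kind. We use a countable space over which forced convergence means uniform convergence along convergent sequences (Lemma 2). This gives ¬BD-N, PC and RPT in a paragraph each, and reduces ASP to passing to a subsequence twice.

For (B), one series replaces two purpose-built models. The new model also satisfies DC, which [9] does not claim for its countermodels.

For (C), the space is just $\mathbb R^{\mathbb N}$. The normal forms, forbidden zones and planar paths of [9] disappear. As in [9], no choice principle is claimed in this part.

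We use no result of [8] or [9]. Section 6, which the theorem does not need, shows that our argument also proves RPT and PC in Lubarsky's original model.

## 2. Topological models

The metatheory is ZFC, and "almost all" means "all but finitely many". We use the following standard facts about the Heyting-valued universe over a nonempty space $T$ [6]. Each sentence $\varphi$, with names as parameters, has an open truth value $[\![\varphi]\!]\subseteq T$. An open set $U$ *forces* $\varphi$ if $U\subseteq[\![\varphi]\!]$.

1. $T$ forces every theorem of IZF. Conjunction is intersection, while disjunction and $\exists$ are unions. $U$ forces $\forall x\,\varphi$ if it forces every instance. It forces $\varphi\to\psi$ if every open subset that forces $\varphi$ forces $\psi$. It forces $\neg\varphi$ if no nonempty open subset forces $\varphi$. Quantifiers over $\mathbb N$ and $\mathbb Q$ may be restricted to ordinary numbers.

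2. Over $U$, a (Dedekind) real is a continuous function $U\to\mathbb R$. A natural or rational number is a locally constant function into $\mathbb N$ or $\mathbb Q$. Arithmetic, absolute values and finite maxima are computed pointwise. $U$ forces $f<g$, $f\le g$ or $f=g$ exactly when that relation holds at every point of $U$.

3. Names given over pairwise disjoint open sets can be glued into one name. A sequence over $U$ is given by an ordinary sequence of names over $U$. In particular, ordinary increasing functions and permutations of $\mathbb N$ remain such in the model.

Thus $U$ forces "$\varphi(n)$ for all large $n$" exactly when each point of $U$ has a neighbourhood that forces $\varphi(n)$ for almost all $n$.

The next lemma is standard.

**Lemma 1.** *If $T$ has a base of clopen sets and every open subset of $T$ is Lindelöf, then $T$ forces DC.*

*Proof.* Any open cover of an open set $U$ has a countable clopen refinement, which can be made disjoint. By gluing, every existential statement forced by $U$ therefore has a single witness over $U$. Suppose $U$ forces $c_0\in Z$ and $\forall x\in Z\,\exists y\in Z\,R(x,y)$. Recursively choose names $c_1,c_2,\dots$ such that $U$ forces $c_{n+1}\in Z\wedge R(c_n,c_{n+1})$. They form the required sequence. ∎

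## 3. Proof of (A)

Let $S$ be the tree of finite sequences of natural numbers. The *children* of $t$ are the nodes $t^\frown k$, and the *cone* $[t]$ consists of $t$ and all its extensions. Declare
$$U\subseteq S\text{ open}\iff\text{for every }t\in U,\text{ almost all children of }t\text{ lie in }U.$$
This is the Arhangel'skii–Franklin space [1].

If $U$ is open and $t\in U$, let $V$ consist of those $u\in[t]$ for which the whole path from $t$ to $u$ lies in $U$. Then $V$ is open. It is also closed, because a node outside $V$ has no child in $V$ except possibly $t$. So $S$ has a clopen base, and the case $U=S$ shows that cones are clopen. Since $S$ is countable, **DC holds** by Lemma 1.

When working over an open set $U$, put
$$K_t=\{t\}\cup\{\text{children of }t\text{ in }U\}\qquad(t\in U).$$
This is a convergent sequence together with its limit, so it is compact. By the definition of the topology, a real function on $U$ is continuous as soon as it is continuous on every $K_t$.

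**Lemma 2.** *Let $f_n:U\to\mathbb R$ be continuous. Then $U$ forces that $(f_n)$ converges if and only if $(f_n)$ converges uniformly on every $K_t$. In that case the forced limit is the pointwise limit.*

*Proof.* Let $\varepsilon>0$ be rational. If $U$ forces convergence, it is covered by the increasing open sets $[\![\forall m,n\ge N\ |f_m-f_n|<\varepsilon]\!]$, and the compact set $K_t$ lies in one of them.

Conversely, let $f$ be the pointwise limit and put $e_N=\sup_{n\ge N}|f_n-f|$. On each $K_t$, the function $f$ is the uniform limit of the $f_n$, and $e_N$ is the uniform limit of $\max_{N\le n\le M}|f_n-f|$ as $M\to\infty$. So $f$ and $e_N$ are continuous on every $K_t$, and hence on $U$. The sets $\{e_N<\varepsilon\}$ are therefore open. They cover $U$, and the $N$th forces $|f_n-f|<\varepsilon$ for all $n\ge N$. ∎

### BD-N fails

For each node $s$ of length at least $2$, let $a_s:S\to\mathbb N$ equal the penultimate entry of $s$ on $[s]$, and $0$ elsewhere. These countably many locally constant functions enumerate an inhabited set $A\subseteq\mathbb N$ in the model.

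Every nonempty open set contains nodes $s=t^\frown k^\frown j$ with $k$ arbitrarily large, and $a_s(s)=k$. So no nonempty open set forces a bound on $A$.

On $t$ and its children, however, every value of every $a_s$ is $0$ or an entry of $t$. If $U$ forces that $(r_n)$ is a sequence in $A$, then each $r_n$ agrees locally with some $a_s$. Hence $r_n/n\to0$ uniformly on each $K_t$. By Lemma 2, $U$ forces $r_n/n\to0$. So $A$ is pseudobounded.

### PC holds

Let $U$ force that $(x_n)$ is partially Cauchy. By Lemma 2 it suffices to show that $(x_n)$ is uniformly Cauchy on each $K_t$.

If it is not, there is $\varepsilon>0$ such that for every $n$ there are $i,j\ge n$ with $\sup_{K_t}|x_i-x_j|>\varepsilon$. Choose a strictly increasing $h$ such that each $h(n)$ exceeds such a pair $i,j$. Then $\operatorname{diam}\{x_n,\dots,x_{h(n)}\}$ does not tend to $0$ uniformly on $K_t$, although $U$ forces it to tend to $0$. This contradicts Lemma 2.

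### RPT holds

Let $U$ force that every rearrangement of $\sum x_n$ converges. By Lemma 2 it suffices to show that $\sum|x_n|$ converges uniformly on each $K_t$. We use the classical argument for unconditionally convergent series.

If the convergence is not uniform, there are $\varepsilon>0$, successive finite intervals $I_0<I_1<\cdots$ and points $u_k\in K_t$ with $\sum_{n\in I_k}|x_n(u_k)|>2\varepsilon$. Keeping either the positive or the negative terms gives $F_k\subseteq I_k$ with
$$\Big|\sum_{n\in F_k}x_n(u_k)\Big|>\varepsilon .$$
Permute each $I_k$ so that $F_k$ comes first, and fix all other indices. The rearranged series is not uniformly Cauchy on $K_t$, although $U$ forces it to converge. This contradicts Lemma 2.

### ASP holds

Let $U$ force that $X$ and $Y$ are anti-Specker and that $(z_n)$ avoids every point of $X\times Y$. The set $D_n=U\cap[\![z_n\ne*]\!]$ is clopen in $U$, and over it we write $z_n=(x_n,y_n)$. By Lemma 2, applied to the indicator functions of the $D_n$, it suffices to show that each $K_t$ meets only finitely many $D_n$.

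Suppose not. Then some $t\in U$ has distinct children $t_0,t_1,\dots$ with $t_i\in D_{n_i}$ and $n_0<n_1<\cdots$. Indeed, if some node lies in infinitely many $D_n$, take it for $t$ and use that the $D_n$ are open. Otherwise any $t$ for which $K_t$ meets infinitely many $D_n$ will do. Passing to a subsequence of $(z_n)$, assume $t_i\in D_i$.

**Claim.** *For every infinite $I\subseteq\mathbb N$ there is a name $x$, forced to lie in $X$ by a neighbourhood of $t$, such that*
$$\liminf_{i\in I}\ d(x_i,x)(t_i)=0 .$$

Here $d(x_i,x)$ is a continuous function on $D_i\cap[\![x\in X]\!]$, so it is defined at $t_i$ for almost all $i$.

*Proof.* Suppose the claim fails for $I$. Put $W_i=D_i\cap[t_i]$ for $i\in I$, and $W_i=\emptyset$ otherwise. By gluing, let $w_i$ be $x_i$ on $W_i$ and $*$ on $U\setminus W_i$. Every neighbourhood of $t$ meets infinitely many $W_i$, so $U$ does not force that $(w_i)$ is eventually $*$. Since $X$ is anti-Specker, we get a contradiction by showing that $U$ forces $(w_i)$ to avoid every point of $X$.

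Let an open set $V\subseteq U$ force $x\in X$. Every node $u\ne t$ has a neighbourhood meeting at most one $W_i$, namely a cone $[t^\frown k]$ or the complement of $[t]$. So near any such $u\in V$, the sequence $(w_i)$ is eventually $*$ and avoids $x$.

It remains to treat $t$, if $t\in V$. As the claim fails, there are $N$ and a rational $\delta>0$ such that $t_i\in V$ and $d(x_i,x)(t_i)>\delta$ for all $i\in I$ with $i\ge N$. Remove from $V$ the relatively closed sets
$$C_i=\{v\in V\cap W_i:\ d(x_i,x)(v)\le\delta\}\qquad(i\ge N).$$
Neither $t$ nor any child of $t$ is removed, and every node other than $t$ has a neighbourhood meeting at most one $C_i$. So what remains is an open neighbourhood of $t$. It forces "$w_i=*$ or $d(w_i,x)>\delta$" for every $i\ge N$. ∎

The claim gives $x$ and an infinite set $I$ along which $d(x_i,x)(t_i)\to0$. Applying the claim to $Y$ and this $I$ gives $y$ with
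$$\liminf_i\ d\big(z_i,(x,y)\big)(t_i)=0 .$$
But $(z_i)$ avoids $(x,y)$. So for some $\delta>0$, some neighbourhood of $t$ forces "$z_i=*$ or $d(z_i,(x,y))>\delta$" for almost all $i$. This neighbourhood contains almost all of the points $t_i\in D_i$, a contradiction. This proves (A).

## 4. Proof of (B)

For $A\subseteq\mathbb N$ put $\mu(A)=\sum_{n\in A}\frac1{n+1}$, and let
$$E=\{A\subseteq\mathbb N:\mu(A)<\infty\}.$$
With the metric $\mu(A\triangle B)$, this is a well-known variant of Erdős space. It is separable, since the finite sets are dense.

In this section, *clopen* means open and closed for this metric. **We force over $E$ with the coarser topology generated by the clopen sets.** Every subset of $E$ is Lindelöf in the metric topology, hence in the coarser one. So DC holds by Lemma 1.

Let $b_n(A)=\mu(A\cap\{n\})$. The set $\{A:n\in A\}$ is clopen, so $(b_n)$ is a sequence of nonnegative rationals in the model.

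The next lemma is Erdős's argument [5]. Its use here was suggested by Schröder's use of a similar space in higher-type computability [11].

**Lemma 3.** *The function $\mu$ is unbounded on every nonempty clopen set $C$. Hence $E$ forces that the partial sums of $\sum b_n$ are not bounded.*

*Proof.* Suppose $\mu$ is bounded on $C$, and take $A_0\in C$. Let $A_{n+1}=A_n\cup\{n\}$ if this set belongs to $C$, and $A_{n+1}=A_n$ otherwise. Then $A=\bigcup A_n$ has $\mu(A)<\infty$, and $A_n\to A$ in the metric. Since $C$ is closed, $A\in C$.

Also $A_n\cup\{n\}\to A$. Since $C$ is open, $A_n\cup\{n\}\in C$ for almost all $n$. Thus $A$ is cofinite, contradicting $\mu(A)<\infty$.

Finally, an open set that forces a bound $M$ on the partial sums satisfies $\mu\le M$ throughout, so it is empty. ∎

**Lemma 4.** *$E$ forces that $\sum_{i=n}^{h(n)}b_i\to0$ for every $h:\mathbb N\to\mathbb N$.*

*Proof.* Let a clopen set $U$ force $h:\mathbb N\to\mathbb N$. Each $f_n=\sum_{i=n}^{h(n)}b_i$ is a locally constant function on $U$, and
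$$f_n(A)\le\mu\big(A\cap[n,\infty)\big).$$
So for each rational $\varepsilon>0$, the sets
$$V_N=\bigcap_{n\ge N}\{A\in U:f_n(A)<\varepsilon\}$$
cover $U$. It suffices to show that they are clopen, for then $V_N$ forces $f_n<\varepsilon$ for all $n\ge N$.

As an intersection of clopen sets, $V_N$ is metrically closed. Given $A\in V_N$, choose $M$ with $\mu(A\cap[M,\infty))<\varepsilon/2$. At points of $U$ within distance $\varepsilon/2$ of $A$, the conditions with $n\ge M$ hold automatically. Only finitely many clopen conditions remain, so $V_N$ is metrically open. ∎

Now argue constructively inside the model. The partial sums of $\sum b_n$ are partially Cauchy by Lemma 4. By Lemma 3 they are not bounded, hence not Cauchy. So **PC is false**.

Put $c_{2i}=b_i$ and $c_{2i+1}=-b_i$. By Lemma 3, $\sum|c_n|$ does not converge. Given a permutation $\sigma$, let $p(n)$ be the least $m$ such that $\sigma(0),\dots,\sigma(m-1)$ include all numbers below $2n$. Then $p$ is nondecreasing and $p(n)\ge2n$. Put $h(n)=\max\{\sigma(k):k<p(n+1)\}$.

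If $p(n)\le m<p(n+1)$, then
$$\Big|\sum_{k<m}c_{\sigma(k)}\Big|\le\sum_{i=n}^{h(n)}b_i .$$
Indeed, the pairs $\pm b_i$ with $i<n$ cancel, those with $i>h(n)$ have not appeared, and each other pair contributes at most $b_i$ in absolute value. Every $m\ge p(N)$ lies in such an interval with $n\ge N$. By Lemma 4, the rearranged series converges to $0$. So **RPT is false**, and (B) is proved.

## 5. Proof of (C)

Force over $\mathbb R^{\mathbb N}$ with the product topology. A *box* is a nonempty basic open set, obtained by restricting finitely many coordinates to open intervals. Define reals and sets of reals in the model by
$$x_n(t)=t_n,\qquad y_n(t)=n-t_n,\qquad X=\{x_n:n\in\mathbb N\},\qquad Y=\{y_n:n\in\mathbb N\}.$$
Since $x_n+y_n=n$, the sequence $(x_n,y_n)$ avoids every point of $\mathbb R^2$. It is never $*$, so **$X\times Y$ is not anti-Specker**.

The homeomorphism $(t_n)\mapsto(n-t_n)$ exchanges $X$ and $Y$. It therefore remains to show that **$X$ is anti-Specker**. As in [9], we use connectedness.

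Let a box $U$ force that $(w_k)$ is a sequence in $X\cup\{*\}$ avoiding every point of $X$. For each $k$, the open sets
$$[\![w_k=*]\!],\quad[\![w_k=x_0]\!],\quad[\![w_k=x_1]\!],\quad\dots$$
cover $U$. They are disjoint, because distinct coordinate functions agree on no nonempty open set. Since $U$ is connected, it lies in one of them. Thus $U$ forces $w_k=*$, or it forces $w_k=x_{n(k)}$ for an ordinary number $n(k)$.

Suppose the second case occurs for infinitely many $k$. No value $n$ occurs infinitely often as $n(k)$, because $(w_k)$ avoids $x_n$. So $n(k)\to\infty$. Since $(w_k)$ avoids $x_0$, there are a box $V\subseteq U$ and $\delta>0$ such that, for almost all of these $k$,
$$|t_{n(k)}-t_0|>\delta\qquad\text{for every }t\in V.$$
But $V$ restricts only finitely many coordinates, so for large $k$ it contains a point with $t_{n(k)}=t_0$. This is a contradiction.

Hence $U$ forces $w_k=*$ for almost all $k$. This proves (C) and completes the proof of the theorem. ∎

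## 6. Complement: the original model

Theorems 3.2 and 5.1 of [9] state that RPT and PC hold over Lubarsky's particular space $L$. Our argument gives these statements too.

Recall that a set is *sequentially open* if every sequence converging to one of its points is eventually in it. A space is *sequential* if all such sets are open.

**Proposition.** *RPT and PC hold over every sequential space, and $L$ is sequential.*

*Proof.* Lemma 2 and the proofs of PC and RPT use only two properties of the sets $K_t$. They are compact sets covering $U$, and a real function continuous on each of them is continuous on $U$. If $U$ is open in a sequential space, the convergent sequences in $U$, each taken together with a limit in $U$, have both properties. This proves the first assertion.

The points of $L$ are the bounded functions $\mathbb N\to\mathbb N$. A basic open set fixes a finite initial segment and bounds the later values by a nondecreasing unbounded function. So $L_j=\{0,\dots,j\}^{\mathbb N}$ inherits its usual compact metrizable topology.

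Let $O\subseteq L$ be sequentially open, so that each $O\cap L_j$ is open in $L_j$. Given $f\in O\cap L_j$, choose $n_0$ such that
$$C_0=\{g\in L_j:g\text{ agrees with }f\text{ below }n_0\}\subseteq O.$$
Given the compact set $C_i\subseteq O\cap L_{j+i}$, compactness provides $n_{i+1}>n_i$ such that
$$C_{i+1}=\{g\in L_{j+i+1}:g\text{ agrees below }n_{i+1}\text{ with a member of }C_i\}\subseteq O.$$
Then $\bigcup_iC_i$ consists of the bounded $g$ that agree with $f$ below $n_0$ and satisfy $g(n)\le j+i$ whenever $n_i\le n<n_{i+1}$. This is a basic neighbourhood of $f$ inside $O$. ∎

## References

1. A. V. Arhangel'skii and S. P. Franklin, *Ordinal invariants for topological spaces*, Michigan Math. J. 15 (1968), 313–320.
2. J. Berger, D. Bridges, H. Diener and H. Schwichtenberg, *Constructive aspects of Riemann's permutation theorem for series*, arXiv:1303.7051.
3. D. Bridges, *Inheriting the anti-Specker property*, Documenta Math. 15 (2010).
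4. H. Diener, *Constructive Reverse Mathematics*, Habilitationsschrift, Siegen, 2018; version 1.3 (2020), arXiv:1804.05495.
5. P. Erdős, *The dimension of the rational points in Hilbert space*, Ann. of Math. 41 (1940), 734–736.
6. R. J. Grayson, *Heyting-valued models for intuitionistic set theory*, and M. P. Fourman and J. M. E. Hyland, *Sheaf models for analysis*, both in *Applications of Sheaves*, Lecture Notes in Math. 753, Springer, 1979.
7. H. Ishihara, *Continuity properties in constructive mathematics*, J. Symbolic Logic 57 (1992), 557–565.
8. R. S. Lubarsky, *On the failure of BD-N and BD, and an application to the anti-Specker property*, J. Symbolic Logic 78 (2013); arXiv:1510.00990.
9. R. S. Lubarsky and H. Diener, *Principles weaker than BD-N*, J. Symbolic Logic 78 (2013); arXiv:1510.02139.
10. D. Normann, *The extensional realizability model of continuous functionals and three weakly non-constructive classical theorems*, Logical Methods in Computer Science 11(1:8) (2015); arXiv:1502.02388.
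11. M. Schröder, *The sequential topology on $\mathbb N^{\mathbb N^{\mathbb N}}$ is not regular*, Math. Structures Comput. Sci. 19 (2009).
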